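\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\mB}{{\mathscr B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oC}{{\mathbb C}}
\newcommand{\oZ}{{\mathbb Z}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf The magnetic Weyl product and the Kontsevich formula:\\
agreement to all orders and summation for Dirac's monopole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the magnetic Weyl product and the Kontsevich star product coincide in every order of $\hbar$. For Dirac's monopole this had been verified through the third order. The identity holds in every dimension and for every smooth magnetic two-form, closed or not. It remains true if Kontsevich's weights are replaced by those of any other universal graph formula. For the monopole we also go beyond formal series. We find the exact radius of convergence of the Kontsevich series on plane waves and show that its Mittag-Leffler sum is the exact product for every real $\hbar$. For arbitrary Schwartz symbols, we prove that the series is an asymptotic expansion of the exact product, with the optimal singular weight in the remainder. We also determine the order to which the symbols must vanish at the monopole for the expansion to hold in operator norm.
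\end{abstract}

\section{\large Introduction}

Our aim is to establish the exact relation between two quantizations of a charged particle in the field of a magnetic monopole. The first is the gauge-invariant Weyl correspondence, whose product of symbols contains the exponential of the magnetic flux through a triangle. The second is Kontsevich's formula~\cite{K}, which assigns to a Poisson bracket a formal sum over graphs. Following earlier work on the monopole star product~\cite{C,S16}, Soloviev~\cite{S} constructed the Weyl correspondence on the sections of the Wu--Yang line bundle~\cite{WY} and observed that the two quantizations agree. His verification consists in computing both sides through order $\hbar^3$.

The Weyl side of this comparison is well understood for regular fields. The flux formula and its expansion are due to M\"uller~\cite{M}, Karasev and Osborn~\cite{KO}, and M\u antoiu and Purice~\cite{MP}. Lein~\cite{L} gave the general term and estimated the remainder for closed fields that are bounded with all their derivatives. Star products and a symbol calculus for nontrivial line bundles were developed in~\cite{BNPW}. Less is known on the Kontsevich side. Mylonas, Schupp, and Szabo~\cite{MSS} summed the graph series for a field linear in the coordinates, which describes a uniform density of magnetic charge and gives a nonassociative product. For a general field, Szabo's review~\cite{Sz} describes the series as difficult to compute beyond the first few orders; see also~\cite{BMS}.

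We show that the Kontsevich series equals the flux formula to all orders for every smooth field, with or without magnetic sources. The equality does not even depend on the particular values of Kontsevich's integrals: every graph formula that quantizes Poisson brackets gives this same product (Theorem~3). The nearest analog is the equality of the Kontsevich and Gutt products on the dual of a nilpotent Lie algebra, due to Arnal~\cite{A}. From Dito's proof of that result~\cite{D} we take the idea of identifying a star product by its behavior on powers of a linear function. A related normalization was used in~\cite{KV} to construct a different nonassociative product, and the independence of the tree part of Kontsevich's formula from the angle form was shown for linear brackets in~\cite{P}.

A formal identity leaves open whether the graphs describe the actual operator product. The estimates of~\cite{L} do not apply to the singular monopole field, and the question of how much of the magnetic calculus extends to it is raised at the end of~\cite{S}. Theorems~4--6 address this question.

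We proceed as follows. Section~2 recalls the flux formula and its operator meaning. The identity of the formal products is proved in Sec.~3. In Sec.~4, we find the radius of convergence of the monopole series and sum it beyond that radius. Section~5 gives sharp remainder estimates and an algebra of symbols closed under the exact product, and shows that the Schwartz space is not such an algebra. Section~6 summarizes the results. The Appendix gives a second proof of the main identity for Kontsevich's own weights, by evaluating them.

\section{\large Magnetic brackets and the flux formula}

Let $U\subset\oR^d$ be open and let $\beta=\frac12\beta_{ij}(x)\,dx^i\wedge dx^j$ be a smooth real two-form on $U$. In the coordinates $(x,p)$ on $U\times\oR^d$, the magnetic bracket is
\begin{equation}
\{f,g\}=\cP^{ab}\partial_af\,\partial_bg,\qquad
\cP=\begin{pmatrix}0&I\\-I&\beta(x)\end{pmatrix}.
\label{P}
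\end{equation}
It satisfies the Jacobi identity exactly when $d\beta=0$, which we do not assume. Dirac's monopole is the case
\begin{equation}
U=\oR^3\setminus\{0\},\qquad \beta_{ij}=\mu\,\epsilon_{ijk}\frac{x^k}{|x|^3},
\label{mon}
\end{equation}
where $\mu$ is the product of the electric and magnetic charges. We take $\mu>0$ for definiteness.

For $u,u'\in\oR^d$ and $t$ in the triangle $\Delta=\{0\le t_2\le t_1\le1\}$, put
\begin{equation}
\xi(t)=(t_1-\tfrac12)u+(t_2-\tfrac12)u',\qquad
\Phi(\hbar)=\hbar\int_\Delta u\cdot\beta\bigl(x+\hbar\xi(t)\bigr)u'\,dt .
\label{Phi}
\end{equation}
Then $\hbar\Phi$ is the flux of $\beta$ through the oriented triangle with vertices $y_j=x+\hbar\xi_j$, where
$$
\xi_0=-\tfrac12(u+u'),\qquad \xi_1=\tfrac12(u-u'),\qquad \xi_2=\tfrac12(u+u').
$$
Whenever this triangle lies in $U$, the magnetic Weyl product is given by the flux formula
\begin{equation}
\bigl(a(x)e^{iu\cdot p}\bigr)\star\bigl(b(x)e^{iu'\cdot p}\bigr)
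=a(x-\tfrac\hbar2u')\,b(x+\tfrac\hbar2u)\,e^{-i\Phi(\hbar)}e^{i(u+u')\cdot p}.
\label{flux}
\end{equation}
The Taylor coefficients of~\eqref{flux} at $\hbar=0$ define bidifferential operators $\mB_k$ on $U\times\oR^d$. We call $\sum_k\hbar^k\mB_k$ the formal magnetic Weyl product.

A bidifferential operator is determined by its values on the plane waves $e_w=e^{i(u\cdot p+v\cdot x)}$, $w=(u,v)$. Introduce the quantities
\begin{equation}
\sigma=u\cdot v'-v\cdot u',\qquad
b_{lm}=u\cdot\bigl[(u\cdot\partial)^l(u'\cdot\partial)^m\beta(x)\bigr]u'.
\label{inv}
\end{equation}
By~\eqref{flux}, we have $e_w\star e_{w'}=e^{i\hbar\sigma/2-i\Phi}e_{w+w'}$. Hence, as formal series,
\begin{equation}
\sum_{k\ge0}\hbar^k\mB_k(e_w,e_{w'})=
\exp\Bigl\{\frac{i\hbar}2\sigma-i\sum_{l,m\ge0}\hbar^{l+m+1}\frac{c_{lm}}{l!\,m!}\,b_{lm}\Bigr\}\,e_{w+w'},
\label{ser}
\end{equation}
where $c_{lm}=\int_\Delta(t_1-\frac12)^l(t_2-\frac12)^m\,dt$. Explicitly,
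$$
2^{l+m+1}c_{lm}=
\begin{cases}
[(l+1)(m+1)]^{-1}, & l,m\ \text{even},\\
[(m+1)(l+m+2)]^{-1}, & l\ \text{odd},\ m\ \text{even},\\
-[(l+1)(l+m+2)]^{-1}, & l\ \text{even},\ m\ \text{odd},\\
0, & l,m\ \text{odd}.
\end{cases}
$$
In particular, $\mB_1(f,g)=\frac i2\{f,g\}$, because $\{e_w,e_{w'}\}=(\sigma-b_{00})e_{w+w'}$.

To multiply three plane waves, consider the tetrahedron $T$ with vertices
$$
z_0=x-\tfrac\hbar2(u+u'+u''),\quad z_1=z_0+\hbar u,\quad z_2=z_1+\hbar u',\quad z_3=z_2+\hbar u''.
$$
With either bracketing, \eqref{flux} evaluates the three amplitudes at the midpoints of $[z_0z_1]$, $[z_1z_2]$, and $[z_2z_3]$. One bracketing involves the flux through $[z_0z_1z_2]+[z_0z_2z_3]$, and the other the flux through $[z_1z_2z_3]+[z_0z_1z_3]$. Therefore
\begin{equation}
(e_w\star e_{w'})\star e_{w''}=
\exp\Bigl\{\frac i\hbar\int_{\partial T}\beta\Bigr\}\;e_w\star(e_{w'}\star e_{w''}).
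\label{ass}
\end{equation}
The phase is Jackiw's three-cocycle~\cite{J}. For small $\hbar$ we have $T\subset U$, so Stokes' theorem shows that the formal product is associative if $d\beta=0$.

Symbols of the form $f(x,p)=\int\check f(x,u)e^{iu\cdot p}du$ are multiplied by superposition:
\begin{equation}
\begin{gathered}
(f\star g)(x,p)=\int du\,du'\,G(\hbar)\,e^{i(u+u')\cdot p},\\
G(\hbar)=\check f(x-\tfrac\hbar2u',u)\,\check g(x+\tfrac\hbar2u,u')\,e^{-i\Phi(\hbar)} .
\end{gathered}
\label{exact}
\end{equation}
This makes sense for $U=\oR^d$. It also makes sense if $d\ge3$ and $\oR^d\setminus U$ is finite, because almost all triangles then lie in $U$. Since $\Phi$ is real, the norm
$$
\|f\|_1=\int du\ \mathop{\mathrm{ess\,sup}}_x|\check f(x,u)|
$$
satisfies $\|f\star g\|_1\le\|f\|_1\|g\|_1$.

For the monopole, suppose that Dirac's condition $2\mu/\hbar=n\in\oZ$ holds. We use the following facts from~\cite[Secs.~4, 5]{S}. Parallel transport from $y+a$ to $y$ along a straight segment defines a unitary operator $V(a)$ on the square-integrable sections of the monopole line bundle. If $Q$ is the position operator, then $V(a)F(Q)=F(Q+a)V(a)$ and
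$$
V(a)V(b)=\exp\Bigl\{-\frac i\hbar\int_{[Q,\,Q+a,\,Q+a+b]}\beta\Bigr\}V(a+b).
$$
The Weyl quantization of $f$ is
\begin{equation}
\cO(f)=\int du\,\check f(Q+\tfrac\hbar2u,u)\,V(\hbar u).
\label{Op}
\end{equation}
These relations immediately give
\begin{equation}
\cO(f)\cO(g)=\cO(f\star g),\qquad \|\cO(f)\|\le\|f\|_1 .
\label{hom}
\end{equation}

\section{\large From graph formulas to the magnetic Weyl product}

Let $G_k$ be the set of graphs with internal vertices $1,\dots,k$ and two ground vertices $L,R$, in which an ordered pair of edges leaves each internal vertex and no edge leaves a ground vertex. Loops and double edges are allowed. The operator $B_\Gamma(f,g)$ of a graph $\Gamma$ is formed in the usual way. Each edge carries a summation index. We put $f$ at $L$, $g$ at $R$, and $\cP^{ab}$ at an internal vertex whose outgoing edges carry the indices $a,b$. Each edge differentiates the function at its endpoint.

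By a {\it graph formula} we mean a series
\begin{equation}
f*g=fg+\sum_{k\ge1}\Bigl(\frac{i\hbar}2\Bigr)^k\sum_{\Gamma\in G_k}W_\Gamma B_\Gamma(f,g)
\label{graph}
\end{equation}
whose first-order term is $\frac{i\hbar}2\{f,g\}$ and whose weights $W_\Gamma\in\oC$ do not depend on the dimension or on $\cP$. It is {\it universal} if it is associative for all Poisson brackets. Kontsevich's theorem~\cite{K} says that his weights, recalled in the Appendix, give a universal graph formula. The logarithmic weights of~\cite{ARTW} give another one.

We first determine which graphs survive for a magnetic bracket. Assign grade $1$ to $\sigma$ and grade $l+m+1$ to $b_{lm}$.

\medskip
{\bf Lemma 1.} {\it For every $\Gamma\in G_k$, there is a polynomial $\Pi_\Gamma$ in the variables $\sigma$ and $b_{lm}$, homogeneous of grade $k$ and independent of $d$, $U$, and $\beta$, such that for the bracket~\eqref{P}}
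$$
B_\Gamma(e_w,e_{w'})=\Pi_\Gamma\,e_{w+w'}.
$$

{\it Proof.} An internal vertex that receives no edge and sends both its edges to the ground contributes a separate factor. This factor is $\pm(\sigma-b_{00})$ if the two edges end at different vertices, and zero otherwise.

Consider the remaining vertices in a nonzero term of the sum over indices. Call an edge an $x$-edge or a $p$-edge according to the derivative it represents. Only the $pp$-block of $\cP$ is nonconstant, and it depends only on $x$. This has three consequences:
\begin{itemize}
\item Every edge ending at an internal vertex is an $x$-edge.
\item An internal vertex that receives an edge emits two $p$-edges, which therefore end on the ground. We call it a center.
\item A vertex that sends an edge to an internal vertex has a $p$-edge as its other edge, since the $xx$-block is zero. This other edge ends on the ground. The vertex carries a constant and so receives no edge. We call it a satellite.
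\end{itemize}
Thus $B_\Gamma=0$ unless the remaining vertices split into stars. A star consists of a center with $l$ satellites joined to $L$ and $m$ satellites joined to $R$, where $l+m\ge1$, and the types of all its edges are determined. If both edges of the center end at the same ground vertex, the star contributes zero because $\beta$ is antisymmetric. Otherwise it contributes $\pm i^{l+m+2}b_{lm}$. The grade of each factor is the number of its internal vertices, which proves the lemma.

\medskip
All the quantities~\eqref{inv} vanish when $w'$ is proportional to $w$. The next lemma turns this observation into a uniqueness statement.

\medskip
{\bf Lemma 2.} {\it Let $c(w,w')$ be a polynomial without terms of total degree $\le2$. Suppose that $c(w,sw)=0$ for all real $s$ and that
\begin{equation}
c(w',w'')-c(w+w',w'')+c(w,w'+w'')-c(w,w')=0 .
\label{coc}
\end{equation}
Then $c=0$.}

\medskip
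{\it Proof.} Put $A_a(w)=(\partial c/\partial w'^a)(w,0)$. Differentiating~\eqref{coc} in $w''$ at $w''=0$, we get
\begin{equation}
\frac{\partial c}{\partial w'^a}(w,w')=A_a(w+w')-A_a(w').
\label{dc}
\end{equation}
The symmetry of second derivatives now shows that $\partial_aA_b-\partial_bA_a$ is translation invariant, hence constant. The constant is zero because $A$ has no terms of degree $\le1$. Next, $c(w,sw)=0$ gives $w^aA_a(w)=0$. Differentiating this, we find
$$
0=A_b+w^a\partial_bA_a=A_b+w^a\partial_aA_b .
$$
By Euler's identity, every homogeneous part of $A_b$ vanishes. Then~\eqref{dc} gives $c(w,w')=c(w,0)=0$, as required.

\medskip
We can now prove the main result.

\medskip
{\bf Theorem 3.} {\it Suppose that the graph formula~\eqref{graph} is associative for the brackets~\eqref{P} with $U=\oR^2$ and polynomial $\beta$. Then for every $d$, every open $U\subset\oR^d$, and every smooth two-form $\beta$ on $U$, closed or not,
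$$
f*g=\sum_{k\ge0}\hbar^k\mB_k(f,g)\qquad\text{for all } f,g\in C^\infty(U\times\oR^d).
$$
In particular, Kontsevich's formula, and every other universal graph formula, gives the magnetic Weyl product to all orders in $\hbar$.}

\medskip
{\it Proof.} Let $K_k$ be the coefficient of $\hbar^k$ in~\eqref{graph}. By Lemma~1 and~\eqref{ser},
$$
(K_k-\mB_k)(e_w,e_{w'})=\Pi_k\,e_{w+w'},
$$
where $\Pi_k$ is a polynomial in $\sigma$ and $b_{lm}$, homogeneous of grade $k$ and independent of $d$, $U$, and $\beta$. We must show that it is the zero polynomial.

First fix a polynomial $\beta$ on $\oR^2$. It is closed, so both products are associative. We have $K_1=\mB_1$. Let $k\ge2$ and suppose that $K_j=\mB_j$ for $j<k$. Subtracting the two associativity conditions of order $\hbar^k$, we see that $C=K_k-\mB_k$ satisfies
$$
fC(g,h)-C(fg,h)+C(f,gh)-C(f,g)h=0 .
$$
On plane waves, at a fixed point $x$, this is equation~\eqref{coc} for $\Pi_k$ regarded as a polynomial in $(w,w')$. The degree of each quantity~\eqref{inv} in $(w,w')$ exceeds its grade by one. A monomial of grade $k$ with $r\ge1$ factors therefore has degree $k+r\ge3$, and it vanishes for $w'=sw$. Lemma~2 gives $C=0$. By induction, $K_k=\mB_k$ for all $k$ and all polynomial $\beta$ on $\oR^2$.

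Now take $x=0$, $u=(1,0)$, and $u'=(0,1)$. Then $\sigma=v'_1-v_2$ and $b_{lm}=\partial_1^l\partial_2^m\beta_{12}(0)$. Any finite number of these quantities can be given arbitrary real values. Hence $\Pi_k$ is the zero polynomial. Since it is the same polynomial for all $d$ and $\beta$, the proof is complete.

\medskip
{\large Remark 1.} Closedness plays no role because $b_{lm}$ involves only the restriction of $\beta$ to the plane through $x$ spanned by $u,u'$, and a two-form on a plane is always closed. If $d\beta\ne0$, then Theorem~3 and~\eqref{ass} also give the full associator of the Kontsevich product. The two bracketings of three plane waves differ by the Taylor series of $\exp\{\frac i\hbar\int_Td\beta\}$. This extends the result of~\cite{MSS} from uniform to arbitrary smooth densities of magnetic charge.

\medskip
{\large Remark 2.} The other orderings considered in~\cite{S} are labeled by a real matrix $\alpha$. They are defined by $\cO_\alpha=\cO\circ S_\alpha$, where $S_\alpha e_w=e^{i\hbar v\cdot(\alpha-I/2)u}e_w$. Their formal products are therefore $S_\alpha^{-1}(S_\alpha f*S_\alpha g)$ to all orders, with $*$ the Kontsevich product.

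\section{\large Summation of the Kontsevich series for the monopole}

In view of Theorem~3, we now call $\sum\hbar^k\mB_k$ the Kontsevich series. Let $\beta$ be the monopole field~\eqref{mon}. Dirac's condition is not imposed in this section. Put $D=\det(x,u,u')$. Since $\xi(t)$ is a linear combination of $u$ and $u'$, formula~\eqref{Phi} becomes
\begin{equation}
\Phi(\hbar)=\mu D\hbar\int_\Delta\frac{dt}{|x+\hbar\xi(t)|^3}=\frac\mu\hbar\,\Omega(\hbar),
\label{solid}
\end{equation}
where $\Omega$ is the oriented solid angle subtended by $[y_0y_1y_2]$ at the origin. If $D=0$, then all $b_{lm}$ vanish and~\eqref{ser} is the Moyal exponential. So we assume that $D\ne0$.

We use two classical facts. The first is the formula for the solid angle of a triangle~\cite{OS}. As $\det(y_0,y_1,y_2)=\hbar^2D$, it reads
\begin{equation}
\begin{gathered}
\Lambda\sin(\Omega/2)=\hbar^2D\cos(\Omega/2),\\
\Lambda=r_0r_1r_2+r_0\,y_1\cdot y_2+r_1\,y_0\cdot y_2+r_2\,y_0\cdot y_1,\qquad r_j=|y_j|.
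\end{gathered}
\label{Euler}
\end{equation}
The second is Mittag-Leffler's summation theorem~\cite[Secs.~4.11, 8.10]{H}. If $F$ is holomorphic in a domain star-shaped about $0$ and has Taylor coefficients $a_k$ at $0$, then $\sum_ka_kz^k/\Gamma(1+\varepsilon k)\to F(z)$ throughout that domain as $\varepsilon\downarrow0$.

\medskip
{\bf Theorem 4.} {\it Let $x,u,u'\in\oR^3$ be linearly independent. At the point $(x,p)$, the monopole series $\sum_k\hbar^k\mB_k(e_w,e_{w'})$ has radius of convergence exactly
\begin{equation}
\rho=\frac{2|x|}{\max(|u+u'|,|u-u'|)} .
\label{rho}
\end{equation}
For real $\hbar$ with $|\hbar|<\rho$, its sum is the exact product~\eqref{flux}. Moreover, for every real $\hbar$,}
\begin{equation}
e_w\star e_{w'}=\lim_{\varepsilon\downarrow0}\sum_{k\ge0}\frac{\hbar^k\mB_k(e_w,e_{w'})}{\Gamma(1+\varepsilon k)} .
\label{ML}
\end{equation}

{\it Proof.} Put $\eta(t)=(-x\cdot\xi(t)+i|x\times\xi(t)|)/|x|^2$. Then $|\eta|=|\xi|/|x|$, and for real $\hbar$
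$$
|x+\hbar\xi|^2=|x|^2(1-\hbar\eta)(1-\hbar\bar\eta).
$$
Let $\Sigma$ be the set of $\hbar\in\oC$ such that neither $\hbar\eta(t)$ nor $\hbar\bar\eta(t)$ lies in $[1,\infty)$ for any $t\in\Delta$. It is open and star-shaped about $0$. Taking principal branches of $(1-\hbar\eta)^{-3/2}$ and $(1-\hbar\bar\eta)^{-3/2}$ in~\eqref{solid}, we extend $\Phi$ holomorphically to $\Sigma$. The maximum of $|\xi|$ is attained at a vertex of $\Delta$, so $\Sigma$ contains the disk $|\hbar|<\rho$. By linear independence, $\eta(t)$ is either zero or nonreal, so $\Sigma$ also contains the whole real axis. This proves convergence in the disk and formula~\eqref{ML}.

It remains to show that the radius is not larger than $\rho$. Let $\eta_j$ be the value of $\eta$ corresponding to $\xi_j$. It is nonreal. The functions
$$
r_j=|x|(1-\hbar\eta_j)^{1/2}(1-\hbar\bar\eta_j)^{1/2}
$$
are holomorphic in the disk, and~\eqref{Euler} holds there with the products $y_i\cdot y_j$ extended as polynomials in $\hbar$. Choose $j$ with $|\xi_j|$ maximal and put $\hbar_0=1/\eta_j$, so that $|\hbar_0|=\rho$. We work in the part of the disk near $\hbar_0$ and use the variable $s=(\hbar-\hbar_0)^{1/2}$. The zeros of each polynomial $r_i^2$ are simple. Hence $r_i$ extends to a holomorphic function of $s$ near $s=0$, which is odd if $r_i$ vanishes at $\hbar_0$ and even otherwise. By~\eqref{Euler},
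$$
e^{i\Omega}=\frac{\Lambda+i\hbar^2D}{\Lambda-i\hbar^2D},
$$
and so $d\Omega/d\hbar$ extends meromorphically in $s$.

Suppose that the radius of convergence exceeds $\rho$. Then $e^{-i\Phi}$ extends holomorphically to a neighborhood of $\hbar_0$, where it equals $(\hbar-\hbar_0)^\nu e^{h(\hbar)}$ with an integer $\nu\ge0$ and a holomorphic $h$. For a suitable branch of the logarithm,
$$
\Omega=\frac{i\hbar}\mu\bigl[\nu\log(\hbar-\hbar_0)+h(\hbar)\bigr].
$$
The derivative of the right-hand side is $(2i\nu/\mu)\log s$ plus a meromorphic function. Therefore $\nu=0$, and $\Omega$ is holomorphic at $\hbar_0$. It follows that $\Lambda=\hbar^2D\cot(\Omega/2)$ is meromorphic in $\hbar$ near $\hbar_0$, and thus even in $s$.

Each of the four terms of $\Lambda$ is either even or odd in $s$. The sum of the odd terms must therefore vanish near $\hbar_0$, and hence in the whole disk. This sum contains at least one term, namely the one in which $r_j$ is the only square root. But each of the four terms equals $|x|^3>0$ at $\hbar=0$. This contradiction completes the proof.

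\medskip
The condition $|\hbar|<\rho$ has a simple meaning: all three vertices of the flux triangle are closer to $x$ than the monopole is. Formula~\eqref{ML} needs no such condition. It recovers the factor $e^{-i\Phi}$ in~\eqref{exact} almost everywhere from the graph expansion alone.

The formal series is associative for every $\mu$. Its sum obeys~\eqref{ass}, where the flux is $\pm4\pi\mu$ if $T$ encloses the origin and zero if the origin lies outside $T$. As in Jackiw's argument~\cite{J}, we conclude that the summed Kontsevich product is associative almost everywhere if and only if $2\mu/\hbar\in\oZ$.

\section{\large The asymptotic expansion of the operator product}

We turn from plane waves to Schwartz symbols. The basic estimate uses only the size of the singularities of $\beta$. Let $Z\subset\oR^d$ be a finite set, empty if $d\le2$. Put $\delta(x)=\min(1,\mathrm{dist}(x,Z))$, with $\delta=1$ for empty $Z$. Assume that
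\begin{equation}
|\partial^\gamma\beta(x)|\le C_\gamma\,\delta(x)^{-2-|\gamma|}\qquad (x\notin Z)
\label{hyp}
\end{equation}
for all multi-indices $\gamma$. This allows finitely many monopoles together with a smooth field, not necessarily closed, that is bounded with all its derivatives.

We say that a Schwartz function on $\oR^{2d}$ {\it vanishes to order} $\kappa$ if all its $x$-derivatives of order less than $\kappa$ vanish on $Z\times\oR^d$. Here $\kappa\ge0$ is an integer, and for $\kappa=0$ there is no restriction. Write
$$
\cR_N=f\star g-\sum_{k<N}\hbar^k\mB_k(f,g),\qquad N\ge1.
$$

{\bf Theorem 5.} {\it Assume~\eqref{hyp}. Let the Schwartz functions $f$ and $g$ vanish to orders $\kappa_1$ and $\kappa_2$, with $\kappa=\kappa_1+\kappa_2\le2N$. Then there is a constant $C$ such that for $0<\hbar\le1$, $x\notin Z$, and all $p$,
\begin{equation}
|\cR_N(x,p)|\le C\hbar^N\delta(x)^{\kappa-2N},\qquad
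\|\delta^{2N-\kappa}\cR_N\|_1\le C\hbar^N .
\label{rem}
\end{equation}
For the monopole, the exponent $\kappa-2N$ cannot be increased for any such $N$ and $\kappa$.}

\medskip
{\it Proof.} Write $\delta=\delta(x)$ and $\lambda=1+|u|+|u'|$. Replacing $G(\hbar)$ in~\eqref{exact} by $G^{(k)}(0)/k!$ gives $\mB_k(f,g)$. Both inequalities will therefore follow by integration once we show that, for every $M$,
\begin{equation}
\Bigl|G(\hbar)-\sum_{k<N}\frac{\hbar^k}{k!}G^{(k)}(0)\Bigr|\le C_M\,\hbar^N\lambda^{-M}\delta^{\kappa-2N}.
\label{Gest}
\end{equation}
Taylor's formula at the points of $Z$ gives
\begin{equation}
|\partial_y^\gamma\check f(y,u)|\le C_{\gamma,M}\,\delta(y)^{\kappa_1-|\gamma|}(1+|u|)^{-M},
\label{fest}
\end{equation}
and likewise for $\check g$.

Let $0\le s\le\delta/\lambda$. All points at which $\check f$, $\check g$, and $\beta$ are evaluated in $G(s)$ are within $\delta/2$ of $x$. At each such point $y$, we have $\delta/2\le\delta(y)\le3\delta/2$. From~\eqref{Phi} and~\eqref{hyp}, for $j\ge1$,
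$$
|\Phi^{(j)}(s)|\le C_j\bigl(s\lambda^{j+2}\delta^{-j-2}+\lambda^{j+1}\delta^{-j-1}\bigr)
\le2C_j(\lambda/\delta)^{2j}.
$$
Since $\Phi$ is real, the $j$th derivative of $e^{-i\Phi}$ is also $O((\lambda/\delta)^{2j})$. The Leibniz rule and~\eqref{fest} now give
\begin{equation}
|G^{(k)}(s)|\le C_{k,M}\,\lambda^{-M}\delta^{\kappa-2k}\qquad(0\le s\le\delta/\lambda).
\label{Gk}
\end{equation}
If $\hbar\lambda\le\delta$, then~\eqref{Gest} follows from Taylor's theorem and~\eqref{Gk} with $k=N$.

If $\hbar\lambda>\delta$, we estimate the terms of~\eqref{Gest} separately. The points $y$ at which $\check f$ and $\check g$ are evaluated satisfy $\delta(y)\le2\hbar\lambda$, and $|e^{-i\Phi}|=1$. Using~\eqref{fest}, and~\eqref{Gk} at $s=0$, we obtain
\begin{align*}
|G(\hbar)|&\le C\lambda^{-M}(\hbar\lambda)^\kappa\le C\lambda^{-M}\delta^\kappa(\hbar\lambda/\delta)^{2N},\\
\hbar^k|G^{(k)}(0)|&\le C\lambda^{-M}\hbar^k\delta^{\kappa-2k}(\hbar\lambda/\delta)^{2(N-k)}\qquad(k<N).
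\end{align*}
Each right-hand side is at most $C\lambda^{2N-M}\hbar^N\delta^{\kappa-2N}$. As $M$ is arbitrary, this proves~\eqref{Gest}.

For the last assertion, take
\begin{equation}
f=\chi\,(x^3)^\kappa e^{ip_1},\qquad g=\chi\,e^{ip_2},
\label{ex}
\end{equation}
where $\chi\in C_c^\infty(\oR^6)$ equals $1$ near the origin. We compute $\mB_N(f,g)$ at $p=0$ and $x=(0,0,r)$, for small $r>0$, from~\eqref{flux} with $u=(1,0,0)$ and $u'=(0,1,0)$. By~\eqref{solid}, $\Phi=(\mu/r)\,\phi(\hbar/r)$, where $\phi(z)=z/2+O(z^3)$ does not depend on $r$. Hence
\begin{equation}
\mB_N(f,g)=\frac{(-i\mu/2)^N}{N!}\,r^{\kappa-2N}\bigl(1+O(r)\bigr)\qquad(r\to0).
\label{blow}
\end{equation}
On the other hand, \eqref{rem} with $N+1$ in place of $N$ shows that $\hbar^{-N}\cR_N\to\mB_N(f,g)$ pointwise as $\hbar\to0$. So no larger exponent is possible, and the proof is complete.

\medskip
We now return to the monopole operators~\eqref{Op}. The bracket is kept fixed, and $\hbar$ tends to zero through the values $2\mu/n$, $n=1,2,\dots$, allowed by Dirac's condition.

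\medskip
{\bf Theorem 6.} {\it If the Schwartz functions $f$ and $g$ vanish at the monopole to orders $\kappa_1,\kappa_2$ with $\kappa_1+\kappa_2\ge2N$, then
\begin{equation}
\Bigl\|\cO(f)\cO(g)-\sum_{k<N}\hbar^k\,\cO\bigl(\mB_k(f,g)\bigr)\Bigr\|=O(\hbar^N).
\label{opest}
\end{equation}
The threshold $2N$ is sharp. For every $N\ge1$, there are $f,g$ with $\kappa_1+\kappa_2=2N-1$ for which all the operators in~\eqref{opest} are bounded, but the left-hand side divided by $\hbar^N$ tends to infinity.}

\medskip
{\it Proof.} Lowering the orders if necessary, we may take $\kappa=2N$. Then~\eqref{opest} follows from~\eqref{hom} and~\eqref{rem}.

Now take the pair~\eqref{ex} with $\kappa=2N-1$. By~\eqref{Gk} at $s=0$, the norms $\|\mB_k(f,g)\|_1$ are finite for $k<N$, so the operators are bounded. Fix $(x_0,p_0)$ with $x_0\ne0$, and a closed ball $K$ centered at $x_0$ that does not contain the origin. Over $K$, choose a gauge in which $\beta=dA$ and $A(x_0)=0$. Let $\psi\in C_c^\infty(\oR^3)$ be real and normalized in $L^2$, and put
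$$
\Psi(y)=\hbar^{-3/4}\psi\bigl((y-x_0)/\sqrt\hbar\bigr)\,e^{ip_0\cdot y/\hbar}.
$$
For small $\hbar$ this is a unit vector supported in $K$. For a symbol $h$, formula~\eqref{Op} gives
\begin{multline*}
\langle\Psi,\cO(h)\Psi\rangle=\int du\,dz\;\psi(z)\,\psi(z+\sqrt\hbar\,u)\,\check h(y+\tfrac\hbar2u,u)\\
\times\exp\Bigl\{ip_0\cdot u-i\int_0^1A(y+t\hbar u)\cdot u\,dt\Bigr\},
\end{multline*}
where $y=x_0+\sqrt\hbar\,z$. As $K$ is convex, this expression is unchanged if $h$ is multiplied by the indicator function $1_K(x)$. By Theorem~5 with $N+1$ in place of $N$,
$$
\bigl\|1_K\bigl(\hbar^{-N}\cR_N-\mB_N(f,g)\bigr)\bigr\|_1=O(\hbar).
$$
For $h=1_K\mB_N(f,g)$, the integral above tends to $h(x_0,p_0)$ by dominated convergence. Consequently,
$$
\liminf_{\hbar\to0}\hbar^{-N}\|\cO(\cR_N)\|\ge|\mB_N(f,g)(x_0,p_0)| .
$$
By~\eqref{blow}, the right-hand side can be made arbitrarily large. This finishes the proof.

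\medskip
These estimates provide an algebra that realizes the whole Kontsevich product. Let $\mathscr S_0$ be the space of Schwartz functions vanishing to all orders at $x=0$. Multiplication by any derivative of the monopole field preserves $\mathscr S_0$, and so do the operators $\mB_k$. Let $\mathscr A$ be the space of families of symbols $(F_\hbar)$, $\hbar=2\mu/n$, with $\|F_\hbar\|_1<\infty$, for which there exist $f_k\in\mathscr S_0$ such that
$$
\Bigl\|F_\hbar-\sum_{k<N}\hbar^kf_k\Bigr\|_1=O(\hbar^N)\quad\text{for every }N.
$$

{\bf Corollary 7.} {\it The space $\mathscr A$ is an associative algebra under the exact product~\eqref{exact}. The map $(F_\hbar)\mapsto\sum\hbar^kf_k$ is a homomorphism of $\mathscr A$ onto $\mathscr S_0[[\hbar]]$ with the Kontsevich product. Its kernel consists of the families that are $O(\hbar^N)$ for all $N$.}

\medskip
{\it Proof.} The $f_k$ are unique because $\|\cdot\|_1$ is a norm, and the description of the kernel is immediate. Closure and multiplicativity follow from $\|F\star F'\|_1\le\|F\|_1\|F'\|_1$ and Theorem~5 with $\kappa=2N$. Associativity follows from the computation leading to~\eqref{ass}, Dirac's condition, and Fubini's theorem. For surjectivity, given $f_k$, choose $\varepsilon_k\downarrow0$ with $\varepsilon_0\le1$ and $\varepsilon_k\|f_k\|_1\le2^{-k}$. Let $F_\hbar$ be the sum of $\hbar^kf_k$ over those $k$ for which $\hbar\le\varepsilon_k$. For small $\hbar$, the $N$th remainder has norm at most $\hbar^N\|f_N\|_1+\sum_{k>N}2^{-k}\hbar^{k-1}=O(\hbar^N)$.

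\medskip
{\large Remark 3.} The Schwartz space itself is not closed under the monopole product, even if both factors lie in $\mathscr S_0$. To see this, fix $\hbar=2\mu/n$. The kernel of $\cO(h)$ is
$$
\hbar^{-3}\,\check h\Bigl(\frac{y+y'}2,\frac{y'-y}\hbar\Bigr)\tau(y,y'),
$$
where $\tau$ is the parallel transport along the segment from $y'$ to $y$. Put $a=(-1,0,0)$, $b=(0,1,0)$, and $c=(1,0,0)$. Choose smooth normalized sections $\psi_a,\psi_b,\psi_c$ supported in small balls about these points and nonzero at their centers. The segments $[a,b]$ and $[b,c]$ avoid the origin. Hence the rank-one operators $|\psi_a\rangle\langle\psi_b|$ and $|\psi_b\rangle\langle\psi_c|$ have symbols $f,g\in\mathscr S_0$, and $\cO(f\star g)=|\psi_a\rangle\langle\psi_c|$.

If $f\star g$ were a Schwartz function, then $\tau$ would extend continuously to $(a,c)$. But shift the segment $[a,c]$ by $\varepsilon(0,\cos\vartheta,\sin\vartheta)$. As $\vartheta$ runs from $0$ to $\vartheta_0$, the segment sweeps out a strip whose solid angle tends to $2\vartheta_0$ as $\varepsilon\to0$. The ratio of the two transports therefore tends to $e^{\pm in\vartheta_0}$, which contradicts continuity. In this example $f$ and $g$ have disjoint supports, so their Kontsevich series is zero although $f\star g\ne0$.

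\section{\large Summary and conclusions}

The agreement found in~\cite{S} through third order holds to all orders, and it is forced by associativity. For a magnetic bracket, every graph vanishes on parallel plane waves and involves the field only along a two-dimensional plane. These two facts leave no freedom in the product. Every universal graph formula gives the exponential of the flux through a triangle, whether or not magnetic sources are present.

For Dirac's monopole, the series on plane waves has the finite radius of convergence~\eqref{rho}. It nevertheless determines the exact multiplier for every real $\hbar$, and charge quantization is the condition that its sum be associative. For general Schwartz symbols, no summation method can recover the product from the series, as Remark~3 shows. There the series is an asymptotic expansion, with effective parameter $\hbar/|x|^2$ near the monopole and with the sharp bounds of Theorems~5 and~6.

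\section*{\large Appendix. Direct evaluation of Kontsevich's weights}

Here we derive~\eqref{ser} from Kontsevich's integrals without using his associativity theorem. Integrating out a vertex that receives no edges is a device familiar from the linear case~\cite{Ka,P}.

Place $L$ at $0$, $R$ at $1$, and the internal vertices at points $z_1,\dots,z_k$ of the upper half-plane $H$. Put $\varphi(\zeta,z)=\arg[(\zeta-z)(\zeta-\bar z)]$. If the edges leaving $z_j$ end at $z_j'$ and $z_j''$, in this order, then Kontsevich's weight is
$$
W_\Gamma=\frac1{k!\,(2\pi)^{2k}}\int_{H^k}\bigwedge_{j=1}^kd\varphi(z_j,z_j')\wedge d\varphi(z_j,z_j'').
$$
Graphs with loops or double edges have weight zero. For $a=0,1$, put $\theta_a(z)=\pi^{-1}\arg(z-a)\in(0,1)$, so that $d\varphi(z,a)=2\pi\,d\theta_a$.

Consider a satellite at $\zeta=a+re^{i\vartheta}$ whose first edge ends at the center $z$ and whose second edge ends at $a$. Fix $\vartheta\ne\pi\theta_a(z)$ and let $r$ run from $0$ to $\infty$. Then $\arg(\zeta-\bar z)$ changes by $\vartheta+\pi\theta_a(z)-\pi$. The change of $\arg(\zeta-z)$ is $\vartheta-\pi\theta_a(z)+\pi$ if $\vartheta<\pi\theta_a(z)$, and $\vartheta-\pi\theta_a(z)-\pi$ otherwise. Thus $\varphi(\zeta,z)$ changes by $2\vartheta$ in the first case and by $2\vartheta-2\pi$ in the second, and
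\begin{multline*}
\frac1{(2\pi)^2}\int_{\zeta\in H}d\varphi(\zeta,z)\wedge d\varphi(\zeta,a)\\
=\frac1{2\pi^2}\Bigl(\int_0^\pi2\vartheta\,d\vartheta-2\pi^2(1-\theta_a(z))\Bigr)=\theta_a(z)-\frac12 .
\end{multline*}
Both arguments are monotone along each ray and vary by at most $\pi$. The integral of the absolute value is therefore bounded uniformly in $z$, which justifies the use of Fubini's theorem below.

Take a star with $k=l+m+1$ internal vertices, with the edges of its center ordered as $(L,R)$. The position of a satellite occurs only in its own two one-forms, so the satellites can be integrated out one at a time. The map $z\mapsto(t_1,t_2)=(1-\theta_0,1-\theta_1)$ is an orientation-preserving diffeomorphism of $H$ onto the interior of $\Delta$. Hence
$$
k!\,W_\Gamma=\int_H(\theta_0-\tfrac12)^l(\theta_1-\tfrac12)^m\,d\theta_0\wedge d\theta_1=(-1)^{l+m}c_{lm}.
$$
With these orderings and $l+m\ge1$, we have $\Pi_\Gamma=i^{l+m+2}b_{lm}$. Relabeling the vertices and interchanging the edges at a vertex do not change $W_\Gamma\Pi_\Gamma$, and they produce $2^kk!/(l!\,m!)$ graphs. Together these contribute
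$$
(i\hbar)^k\,\frac{(-1)^{l+m}c_{lm}}{l!\,m!}\,i^{l+m+2}b_{lm}=-i\hbar^{l+m+1}\frac{c_{lm}}{l!\,m!}\,b_{lm}.
$$
The graphs with one internal vertex contribute $\frac{i\hbar}2(\sigma-b_{00})$. By the proof of Lemma~1, no other graph that is connected after removal of the ground vertices contributes. Finally, both $k!\,W_\Gamma$ and $\Pi_\Gamma$ are multiplicative over such connected components. The sum over all labeled graphs is therefore the exponential of the sum over the connected ones, and this is~\eqref{ser}.

\end{document}
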